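# A Short Proof of the Optimal DoF of the K-User Broadcast Channel with Delayed and Imperfect Current CSIT

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider the $K$-user MISO Broadcast Channel (BC) whose transmitter knows the past channels exactly and the current channel up to an error of power $P^{-\alpha}$, $\alpha\in[0,1]$. De Kerret, Gesbert, Zhang and Elia showed that its optimal sum Degrees-of-Freedom (DoF) is $(1-\alpha)K/H_K+\alpha K$, where $H_K=\sum_{k=1}^K 1/k$. We give a short, self-contained proof. The transmitter rounds the interference of each slot to an integer and returns it to the affected user in the next slot. Read backward, this recursion delivers the Zero-Forcing (ZF) symbols. Read forward, it delivers the symbols of the Maddah-Ali–Tse (MAT) scheme. No special quantizer is needed, and the same argument covers every $\alpha$.

## I. Introduction

The capacity of a multi-antenna BC depends on how precise the Channel State Information at the Transmitter (CSIT) is, and on how early it arrives. A current estimate with error power $P^{-\alpha}$ lets ZF deliver $\alpha$ DoF to each user, and by itself supports a sum DoF of at most $1+(K-1)\alpha$ [1]. Exact but outdated CSIT supports a sum DoF of $K/H_K$ through the MAT scheme [2].

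The model with both kinds of CSIT was proposed in [3] and solved for two users in [4], [5]. Block-Markov schemes that forward quantized interference and decode backward were developed in [6], [7], again for two users. For general $K$, an outer bound was proved in [8]. De Kerret, Gesbert, Zhang and Elia [9] matched its sum DoF with their Q-MAT scheme, showing that the MAT and ZF gains add. We reprove their theorem.

### A. Adding the MAT and ZF gains by backward decoding

The obstacle is that a user overhears the MAT transmission at power $P^{1-\alpha}$, mixed with its own ZF symbol at power $P^{\alpha}$, and needs both. Q-MAT separates them with a later *auxiliary symbol*, which describes the interference and travels at full power on that user's ZF beam. The users for whom the MAT symbols are meant can recompute the auxiliary symbol and cancel it. We keep both of these ideas from [9].

In [9], the auxiliary symbol is decoded with the new interference treated as noise. It therefore carries only $\min(\alpha,1-\alpha)\log P$ bits, while the interference takes $(1-\alpha)\log P$ bits to describe. For $\alpha<1/2$, the gap is closed by a two-step quantizer whose first step is designed to resist additive perturbations.

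We decode backward, as [6], [7] do for their common messages. The new interference is then known and can be subtracted, so there is room for the whole of the old one. This simplifies the proof in three ways.

- Ordinary rounding replaces the quantizer, and the distinction between $\alpha\le 1/2$ and $\alpha\ge1/2$ disappears.
- All users are treated alike, so the precoder does not depend on which users are being served.
- The joint induction over rounds and phases disappears. Two short lemmas deal with the channel, and the MAT step becomes a subtraction of integer sequences.

We use no result from [1]–[9]. The outer bound, which [9] quotes from [8], is proved in the Appendix for completeness.

### B. Notation

Logarithms are in base 2, and $\mathcal K=\{1,\dots,K\}$. The norm $\|\cdot\|$ is Euclidean for vectors and spectral for matrices. With $\mathcal C(P)$ the sum capacity, $\mathrm{DoF}^\star=\lim_{P\to\infty}\mathcal C(P)/\log P$.

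A *symbol* is a Gaussian integer. The operation $\lfloor\cdot\rceil$ rounds each entry of a vector to a nearest symbol, moving it by less than $1$. For an integer $b\geq1$, let $\mathcal Q_b$ be the set of the $b^2$ symbols with real and imaginary parts in $\{0,\dots,b-1\}$. By division with remainder, every symbol is uniquely of the form $br+s$, with $r$ a symbol and $s\in\mathcal Q_b$.

### C. System Model

*1) $K$-user MISO broadcast channel.* A transmitter (TX) with $M\ge K$ antennas has an independent message for each of $K$ single-antenna users. In slot $t$, user $k$ observes the $k$th entry of
$$\mathbf y[t]=\mathbf H[t]\mathbf x[t]+\mathbf n[t],$$
where $\mathbf H[t]$ has rows $\mathbf h_k^{\mathrm H}[t]$ and the noise entries are i.i.d. $\mathcal{CN}(0,1)$. The power constraint is $\mathbb E\|\mathbf x[t]\|^2\le P$. Relaxing it to $P^{1+o(1)}$, as in [9], changes nothing below.

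The channel process is stationary and ergodic, and all square submatrices of $\mathbf H[t]$ are almost surely invertible. We make two usual conventions explicit: the law of $\mathbf H[t]$ does not vary with $P$, and $\mathbb E\log(1+\|\mathbf H[t]\|^2)<\infty$, so that capacity is finite.

*2) Delayed and current CSIT.* In slot $t$, the TX knows $\mathbf H[1],\dots,\mathbf H[t-1]$ and the estimates $\hat{\mathbf H}[1],\dots,\hat{\mathbf H}[t]$. The error $\tilde{\mathbf H}[t]=\mathbf H[t]-\hat{\mathbf H}[t]$ is independent of this knowledge and has i.i.d. $\mathcal{CN}(0,\sigma^2)$ entries, where $\sigma^2=P^{-\alpha}$. The messages, the noise and the process $(\mathbf H,\hat{\mathbf H})$ are mutually independent. The users know every channel and every estimate.

## II. Main Result

**Theorem 1** (de Kerret, Gesbert, Zhang and Elia [9])**.** *For all $M\ge K$ and $\alpha\in[0,1]$,*
$$\mathrm{DoF}^\star=(1-\alpha)\frac{K}{H_K}+\alpha K.$$

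Achievability is proved in Sections IV and V, and the converse in the Appendix. We first illustrate the scheme with two users.

## III. The Scheme for $K=2$ Users

This section is only an illustration, and the proof does not depend on it. We take $\alpha>0$ and ignore constant factors and terms at the noise level.

### A. Encoding and Transmission

Let $b\approx P^{\alpha/2}$ be an integer. In each slot of a block of length $N$, the TX sends
$$\mathbf x[t]=\mathbf m[t]+\hat{\mathbf H}[t]^{-1}\big(b\,\mathbf r[t-1]+\mathbf s[t]\big).$$
Here $\mathbf m[t]$ holds MAT symbols of power $P^{1-\alpha}$, and $\mathbf s[t]$ holds one ZF symbol from $\mathcal Q_b$ per user. The entry $r_k[t]$ is the rounded sum of what user $k$ receives from $\mathbf m[t]$ and from the imperfect zero-forcing of $b\,\mathbf r[t-1]$. The TX learns it one slot later. Thus
$$y_k[t]\approx\underbrace{b\,r_k[t-1]}_{\text{power }P}+\underbrace{s_k[t]}_{P^{\alpha}}+\underbrace{r_k[t]}_{P^{1-\alpha}}.$$
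Two extra slots deliver $r_1[N]$ and $r_2[N]$ to their users. Call $(r_k[1],\dots,r_k[N])$ the *record* of user $k$.

There are three blocks. The first carries two MAT symbols per slot for user 1, and the second does the same for user 2. The third carries, at one symbol per slot, user 1's record of the second block minus user 2's record of the first.

### B. Decoding

User $k$ subtracts $r_k[N]$ from $y_k[N]$ and divides by $b$. The quotient is $r_k[N-1]$ and the remainder is $s_k[N]$. Repeating this yields its whole record and all its ZF symbols.

In the third block, one record gives one equation per slot, which determines the transmitted difference. Each user then knows both records of its own block, and solves for its two MAT symbols per slot.

### C. Calculation of the DoF

In $3N+6$ slots we deliver $4N$ MAT symbols of $(1-\alpha)\log P$ bits and $6N$ ZF symbols of $\alpha\log P$ bits. As $N$ grows, the sum DoF tends to $\frac43(1-\alpha)+2\alpha$.

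## IV. $K$-User Case: Encoding and Transmission

We use only the first $K$ antennas, so the channel matrices are $K\times K$. Fix an integer $N\ge1$ and a constant $L\ge1$. Transmission takes place in *frames* of $T$ slots, where
$$T_0=N\,K!\,H_K,\qquad T=T_0+K(2^K-1).$$
Set
$$\lambda=8KL^2,\qquad \gamma=\lambda^{-2T-3},\qquad a=\lceil\gamma P^{(1-\alpha)/2}\rceil,\qquad b=\lceil\gamma P^{\alpha/2}\rceil .$$
The spacing $\lambda$ protects symbols from noise, and $\gamma$ enforces the power constraint. Neither depends on $P$, which we take to be large. Note that $(b-1)\sigma\le\gamma$ and $b\sigma\le2$.

The precoder is $\mathbf V[t]=\hat{\mathbf H}[t]^{-1}$, except that $\mathbf V[t]=\mathbf 0$ if $\alpha=0$ or the inverse does not exist. Its leakage is $\mathbf G[t]=\mathbf H[t]\mathbf V[t]-\mathbf I$.

### A. One block

A block of *width* $d\le K$ and *length* $\ell$ carries a *payload* of $d\ell$ symbols. These fill the first $d$ entries of vectors $\mathbf m[1],\dots,\mathbf m[\ell]\in\mathbb C^K$, whose other entries are zero. The block also carries new ZF data symbols $\mathbf s[1],\dots,\mathbf s[\ell]\in\mathcal Q_b^K$, with $s_k[t]$ meant for user $k$.

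Start from $\mathbf r[0]=\mathbf 0$. For $t=1,\dots,\ell$, the TX sends
$$\mathbf x[t]=\lambda\,\mathbf m[t]+\lambda\,\mathbf V[t]\big(b\,\mathbf r[t-1]+\mathbf s[t]\big)\tag{1}$$
and, once it has learned $\mathbf H[t]$, computes
$$\mathbf r[t]=\big\lfloor\lambda\,\mathbf H[t]\mathbf m[t]+\lambda b\,\mathbf G[t]\mathbf r[t-1]\big\rceil.\tag{2}$$
The block ends with $K$ *closing slots*. In the $k$th, the TX sends $\lambda r_k[\ell]$ from its first antenna. The *record* of user $k$ is $(r_k[1],\dots,r_k[\ell])$.

### B. One frame

A frame follows the schedule of MAT [2], with consecutive differences in place of the XORs of [9]. It has one block for every nonempty $\mathcal S\subseteq\mathcal K$, sent in order of increasing $|\mathcal S|$. If $|\mathcal S|=j$, the block has width $K-j+1$ and length
$$\ell_j=N\,(j-1)!\,(K-j)!.$$
Let $\boldsymbol\rho_k(\mathcal S)$ denote the record of user $k$ in this block. The payloads are as follows.

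- For $\mathcal S=\{k\}$, the payload is $K\ell_1=NK!$ new data symbols from $\mathcal Q_a$, meant for user $k$.
- For $\mathcal S=\{p_1<\dots<p_j\}$ with $j\ge2$, it consists of the differences
$$\boldsymbol\rho_{p_i}(\mathcal S\setminus\{p_i\})-\boldsymbol\rho_{p_{i+1}}(\mathcal S\setminus\{p_{i+1}\}),\qquad i=1,\dots,j-1.\tag{3}$$

The TX knows (3) from earlier blocks. These symbols fit exactly, because $(j-1)\ell_{j-1}=(K-j+1)\ell_j$. Since $\binom Kj\ell_j=NK!/j$, the block lengths add up to $T_0$. With the closing slots, the frame has $T$ slots.

### C. Good frames and the power constraint

Call a slot *good* if

1. $\|\mathbf H\|\le L$, and $\|\mathbf A^{-1}\|\le L$ for every square submatrix $\mathbf A$ of $\mathbf H$;
2. $\|\tilde{\mathbf H}\|\le L\sigma$;
3. $\|\mathbf n\|\le L$.

The probability of each condition does not depend on $P$ and tends to $1$ as $L\to\infty$. A frame is good if all its slots are good.

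In a good slot,
$$\|\mathbf V\|\le2L,\qquad\|\mathbf G\|\le2L^2\sigma.\tag{4}$$
For $\alpha=0$ this is immediate, since $\mathbf V=\mathbf 0$ and $\sigma=1$. For $\alpha>0$ and large $P$, the smallest singular value of $\hat{\mathbf H}$ is at least $1/L-L\sigma\ge1/(2L)$, and $\mathbf G=\tilde{\mathbf H}\mathbf V$.

To meet the power constraint, the TX stays silent whenever the prescribed signal has $\|\mathbf x\|^2>P$. **This never happens in a good frame.** Indeed, suppose that $\mu\ge a$ bounds the moduli of all record entries computed so far. The entries of $\mathbf m[t]$ then have modulus at most $2\mu$, so (1), (2) and (4) give
$$|r_k[t]|\le\lambda\sqrt K\,(2L+4L^2)\mu+1\le\lambda^2\mu,$$
$$\|\mathbf x[t]\|\le\lambda\sqrt K\,\big(2\mu+2Lb(\mu+\sqrt2)\big)\le\lambda^2b\mu .$$
Hence $\mu=\lambda^{2T}a$ is valid throughout the frame. For large $P$ we have $ab\le4\gamma\sqrt P$. Every slot, including the closing slots, therefore has $\|\mathbf x\|\le\lambda^{2T+2}ab\le\sqrt P$.

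## V. $K$-User Case: Decoding and DoF

### A. Decoding

Fix a good frame. We show that it is decoded without error, whatever the data. The following two lemmas apply to each of its blocks.

**Lemma 1** (Backward pass)**.** *Every user recovers its own record and its own ZF symbols.*

*Proof.* In its closing slot, user $k$ divides its observation by $\lambda$ times its gain from the first antenna. The result is within $L^2/\lambda<1/2$ of $r_k[\ell]$, so rounding gives $r_k[\ell]$.

For $1\le t\le\ell$, substituting $\mathbf H\mathbf V=\mathbf I+\mathbf G$ and using (1) and (2) gives
$$y_k[t]=\lambda\big(b\,r_k[t-1]+s_k[t]\big)+r_k[t]+w_k[t],$$
where $\mathbf w[t]$ is the sum of the rounding error, the term $\lambda\mathbf G[t]\mathbf s[t]$ and the noise. By (4),
$$\|\lambda\mathbf G[t]\mathbf s[t]\|\le\lambda\cdot2L^2\sigma\cdot\sqrt{2K}\,(b-1)\le\lambda^2\gamma\le1 .$$
Hence $|w_k[t]|\le2+L<\lambda/2$. If user $k$ knows $r_k[t]$, it rounds $(y_k[t]-r_k[t])/\lambda$ and obtains $b\,r_k[t-1]+s_k[t]$ exactly. Division with remainder gives $r_k[t-1]$ and $s_k[t]$. Apply this for $t=\ell,\dots,1$. ∎

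**Lemma 2** (Forward pass)**.** *In a block of width $d$, the records of any $d$ users, together with the channels and estimates, determine the payload.*

*Proof.* Let $\mathcal D$ be the set of these users. Suppose that the whole vector $\mathbf r[t-1]$ is known, as it is for $t=1$. Let $\mathbf A$ be the submatrix of $\mathbf H[t]$ formed by the rows in $\mathcal D$ and the first $d$ columns.

By (2), the entries of $\mathbf r[t]-\lambda b\,\mathbf G[t]\mathbf r[t-1]$ indexed by $\mathcal D$ equal $\lambda\mathbf A$ times the $d$ payload symbols of slot $t$, up to an error of norm at most $\sqrt K$. After multiplication by $(\lambda\mathbf A)^{-1}$, the error has norm at most $L\sqrt K/\lambda<1/2$. Rounding gives $\mathbf m[t]$, and (2) then gives the whole vector $\mathbf r[t]$. Apply this for $t=1,\dots,\ell$. ∎

We now show, by downward induction on $|\mathcal S|$, that **each user $k$ recovers the payload of every block $\mathcal S$ with $k\in\mathcal S$.**

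Let $p\notin\mathcal S$ and $\mathcal T=\mathcal S\cup\{p\}$. By induction, user $k$ knows the payload of $\mathcal T$, that is, the consecutive differences of the records $\boldsymbol\rho_i(\mathcal T\setminus\{i\})$, $i\in\mathcal T$. By Lemma 1 it knows the record with $i=k$. It therefore knows all of them, and in particular $\boldsymbol\rho_p(\mathcal S)$.

User $k$ thus has $K-|\mathcal S|+1$ records of block $\mathcal S$: its own, and one for each $p\notin\mathcal S$. This number is the width of the block, so Lemma 2 gives the payload. For $\mathcal S=\mathcal K$ there is no $p$ to consider, and the same argument starts the induction.

Taking $\mathcal S=\{k\}$ and using Lemma 1 for the ZF symbols, we conclude that user $k$ decodes all its data.

### B. Calculation of the DoF

A frame gives each user $NK!=T_0/H_K$ symbols from $\mathcal Q_a$ and $T_0$ symbols from $\mathcal Q_b$. Regard them as one letter of an alphabet of size $q=a^{2T_0/H_K}b^{2T_0}$. As $P\to\infty$,
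$$\log q=T_0\Big(\frac{1-\alpha}{H_K}+\alpha\Big)\log P+O(1).$$

An outer code takes care of the bad frames. Fix $\delta\in(0,1/2)$, and choose $L$ so that each of the three conditions in Section IV-C fails with probability less than $\delta/(3T)$. Fix a large $P$ and send $F$ frames. The channel is ergodic, and the estimation errors and the noise are i.i.d. over time. So, with probability tending to $1$ as $F\to\infty$, at most $\delta F$ of the $FT$ slots are bad. In that case each user receives at most $\delta F$ wrong letters.

A Hamming ball of radius $2\delta F$ contains at most $2^Fq^{2\delta F}$ words of length $F$. Greedy selection (the Gilbert bound) therefore gives a code with at least $2^{-F}q^{(1-2\delta)F}$ words that corrects $\delta F$ errors. Each user thus achieves the rate $\big((1-2\delta)\log q-1\big)/T$, and
$$\liminf_{P\to\infty}\frac{\mathcal C(P)}{\log P}\ge(1-2\delta)\,\frac{T_0}{T}\,\Big((1-\alpha)\frac K{H_K}+\alpha K\Big).$$
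Let $\delta\to0$ and then $N\to\infty$, so that $T_0/T\to1$. This proves the achievability part of Theorem 1. ∎

## VI. Conclusion

The additivity of the MAT and ZF gains follows from the single recursion (1)–(2). Its backward pass gives each user $\alpha$ DoF of private data, together with a record that the TX also knows. Its forward pass shows that the records can stand in for the overheard equations of MAT. The price is that decoding waits for the end of a frame. Our constants are also large, and we make no claim about performance at moderate SNR.

## Appendix: The Outer Bound

We prove the sum-DoF bound of [8], using the degraded-channel argument of [2], [8]. The entropy comparison it needs is a one-slot relative of the aligned image sets bound [1]. We obtain it by an energy argument in the style of Kaufman's proof of the projection theorem [10].

**Lemma 3.** *Let $\mathbf x$, $\mathbf v\sim\mathcal{CN}(\hat{\mathbf v},\sigma^2\mathbf I)$ and $n\sim\mathcal{CN}(0,1)$ be independent, with $\mathbb E\|\mathbf x\|^2<\infty$ and $0<\sigma\le1$. For every fixed vector $\mathbf u$ and every $\varepsilon\in(0,1)$,*
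$$(1-\varepsilon)\,h(\mathbf u^{\mathrm H}\mathbf x+n)\le h(\mathbf v^{\mathrm H}\mathbf x+n\mid\mathbf v)+\log\frac{2+\|\mathbf u\|^2}{\varepsilon\sigma^2}.$$

*Proof.* Let $\mathbf x'$ be an independent copy of $\mathbf x$, and let $\mathbb E'$ average over $\mathbf x'$ alone. Put $\boldsymbol\Delta=\mathbf x-\mathbf x'$ and
$$\Phi=-\mathbb E\log\mathbb E'\frac1{1+\|\boldsymbol\Delta\|^2}\ \ge0 .$$

Let $\varphi$ be the density of $n$. Given $\boldsymbol\Delta$, the variable $\mathbf v^{\mathrm H}\boldsymbol\Delta+n$ is Gaussian with variance at least $\sigma^2(1+\|\boldsymbol\Delta\|^2)$. Its density is therefore at most $1/\big(\pi\sigma^2(1+\|\boldsymbol\Delta\|^2)\big)$. Since $\varphi$ integrates to $1$, the same bound holds for the mean of $\varphi(\mathbf v^{\mathrm H}\boldsymbol\Delta+n)$ over $(\mathbf v,n)$. By Jensen's inequality,
$$h(\mathbf v^{\mathrm H}\mathbf x+n\mid\mathbf v)=-\mathbb E\log\mathbb E'\varphi(\mathbf v^{\mathrm H}\boldsymbol\Delta+n)\ge\Phi+\log(\pi\sigma^2).\tag{5}$$

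Next, $\kappa(z)=\frac\varepsilon\pi(1+|z|^2)^{-1-\varepsilon}$ is a probability density on $\mathbb C$, and hence so is $y\mapsto\mathbb E'\kappa(y-\mathbf u^{\mathrm H}\mathbf x')$. By Cauchy–Schwarz,
$$1+|\mathbf u^{\mathrm H}\boldsymbol\Delta+n|^2\le(1+\|\mathbf u\|^2+|n|^2)(1+\|\boldsymbol\Delta\|^2).$$
Bounding entropy by cross-entropy, and applying Jensen's inequality over $\mathbf x'$ and over $n$, we get
$$h(\mathbf u^{\mathrm H}\mathbf x+n)\le-\mathbb E\log\mathbb E'\kappa(\mathbf u^{\mathrm H}\boldsymbol\Delta+n)\le\log\frac\pi\varepsilon+(1+\varepsilon)\big(\Phi+\log(2+\|\mathbf u\|^2)\big).$$
Multiply by $1-\varepsilon$, use $(1-\varepsilon)(1+\varepsilon)\le1$, and bound $\Phi$ by (5). ∎

Now take codes of length $\nu\to\infty$ with messages $W_k$, rates $R_k$ and vanishing error probability, using all $M$ antennas. Write $W^k=(W_1,\dots,W_k)$ and $y^k=(y_1,\dots,y_k)$. Let $\Omega[t]$ collect all channels and estimates up to slot $t$, and set
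$$U_k[t]=\big(W^k,\ y^k[1{:}t-1],\ \Omega[t-1],\ \hat{\mathbf H}[t]\big).$$
Given $\Omega[t-1]$, the pair $(\mathbf H[t],\hat{\mathbf H}[t])$ is independent of the messages and past outputs. Fano's inequality and the chain rule therefore give
$$\begin{aligned}\nu R_k-o(\nu)&\le I\big(W_k;\,y^k[1{:}\nu],\Omega[\nu]\mid W^{k-1}\big)\\&=\sum_tI\big(W_k;\,y^k[t]\mid W^{k-1},y^k[1{:}t-1],\Omega[t]\big)\\&\le\sum_t\Big(h\big(y^k[t]\mid U_{k-1}[t],\mathbf H[t]\big)-h\big(y^k[t]\mid U_k[t],\mathbf H[t]\big)\Big).\end{aligned}\tag{6}$$

Fix $t$ and drop it from the notation. Put $f_k=h(y^k\mid U_k,\mathbf H)$, with $f_0=0$, and $g_k=h(y_{k+1}\mid y^k,U_k,\mathbf H)$. The noise gives $f_k\ge0$. The power constraint and the moment assumption give $g_k\le\log P+O(1)$. The summand in (6) equals $f_{k-1}+g_{k-1}-f_k$, and
$$\sum_{k=1}^K\frac{f_{k-1}+g_{k-1}-f_k}{k}=g_0-\frac{f_K}K+\sum_{k=1}^{K-1}\frac{g_k-f_k/k}{k+1}.\tag{7}$$

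For $1\le j\le k<K$, let $Z=\big(U_k,y^{j-1},(\mathbf h_i)_{i\ne j}\big)$. Then $Z$ determines $\hat{\mathbf h}_j$ and $\mathbf h_{k+1}$, while $(\tilde{\mathbf h}_j,n_j,n_{k+1})$ is independent of $(\mathbf x,Z)$. Apply Lemma 3 conditionally on $Z$, with $\mathbf u=\mathbf h_{k+1}$ and $\mathbf v=\mathbf h_j$. Since $g_k\le h(y_{k+1}\mid Z)$, this yields
$$(1-\varepsilon)g_k\le h(y_j\mid y^{j-1},U_k,\mathbf H)+\alpha\log P+O_\varepsilon(1),$$
where the constant does not depend on $P$, $t$ or the code. The entropies on the right average to $f_k/k$ over $j=1,\dots,k$. Hence
$$g_k-f_k/k\le(\alpha+\varepsilon)\log P+O_\varepsilon(1).$$

Substituting in (7), using (6) and letting $\nu\to\infty$, we obtain
$$\sum_{k=1}^K\frac{R_k}k\le\big(1+(\alpha+\varepsilon)(H_K-1)\big)\log P+O_\varepsilon(1).$$
Add this inequality over the $K$ cyclic relabelings of the users. The left sides sum to $H_K\sum_kR_k$. Letting $P\to\infty$ and then $\varepsilon\to0$ gives
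$$\limsup_{P\to\infty}\frac{\mathcal C(P)}{\log P}\le\frac{K\big(1+\alpha(H_K-1)\big)}{H_K}=(1-\alpha)\frac K{H_K}+\alpha K,$$
which completes the proof of Theorem 1. ∎
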